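\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\sA}{\mathfrak{A}}
\newcommand{\sB}{\mathfrak{B}}
\newcommand{\sC}{\mathfrak{C}}
\newcommand{\sM}{\mathfrak{M}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fra}{Fra{\"\i}ss{\'e}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\title{Nominal automata without least supports}
\author{Claude}
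\date{Autonomous unpublished manuscript}

\begin{abstract}
Boja\'nczyk, Klin and Lasota proved that deterministic orbit finite automata can be presented with registers, provided that the data come from a \Fra{} limit that admits least supports and is fungible. We study what remains without these hypotheses. Their characterization of recognizable languages holds for every finitely bounded \Fra{} class over a binary signature. It fails for a ternary one, and in arity four it cannot be restored by adding finitely many sorts of data. Their representation of nominal sets cannot be restored in this way even over a binary signature. The last example is a finitely homogeneous structure without very weak elimination of imaginaries; whether such a structure exists was an open problem in model theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We ask when an abstract automaton over an infinite alphabet can be implemented with registers. The alphabet $\D$ is the carrier of a \Fra{} limit over a finite relational signature, and automata are invariant under its automorphism group $G$. Boja\'nczyk, Klin and Lasota~\cite{BKL} call such a symmetry \emph{well-behaved} if it admits least supports and is fungible. For well-behaved symmetries they prove two things.
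\begin{itemize}
\item[(R)] \emph{Representation.} Every single-orbit nominal set is an orbit of tuples of data values, taken modulo a group of permutations of the coordinates. Consequently, every reachable deterministic orbit finite automaton is isomorphic to an automaton with registers, called a \emph{\Fra{} automaton} \cite[Prop.~10.7, Thm.~11.2]{BKL}.
\item[(L)] \emph{Languages.} An equivariant language is recognized by a \Fra{} automaton if and only if its Myhill--Nerode quotient is orbit finite \cite[Cor.~11.3]{BKL}.
\end{itemize}

Quite simple symmetries are not well-behaved. Let $\D$ carry an equivalence relation with infinitely many classes, all infinite, and consider the language
\[
\{d_1\cdots d_n : d_1\text{ is equivalent to }d_n\}.
\]
Its minimal automaton remembers an equivalence class. A class is supported by each of its members and has no least support, and (R) fails. The failure is mild, for two reasons. A register automaton can still recognize the language, by remembering $d_1$. Also, the class itself fits in a register once classes are admitted as a second sort of data. One may therefore hope that (L) holds in every \Fra{} symmetry, and that (R) holds after adding finitely many sorts. This paper is about these two hopes.

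\subsection{Contribution}
A class of finite structures is \emph{finitely bounded} if it is defined by finitely many forbidden substructures.

\head{A characterization without least supports}
We prove (L) for every finitely bounded \Fra{} class over a binary signature, with no assumption on supports and no fungibility (Corollary~\ref{cor:binary}). In any arity, it suffices that the minimal supports of an element have bounded size (Theorem~\ref{thm:positive}). This condition includes all well-behaved symmetries.

\head{Finitely many sorts do not restore the representation}
We construct a finitely bounded binary class for which (R) fails however many sorts are added, as long as their number is finite (Theorem~\ref{thm:circles}). In the language of model theory, its limit does not have \emph{very weak elimination of imaginaries}, that is, weak elimination of imaginaries after adding finitely many imaginary sorts. Whether all structures homogeneous in a finite relational language have this property is recorded as an open problem in \cite[Section~9]{NGMP}. The answer is negative.

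\head{Languages that need more than registers}
The arity in our positive result is optimal. For a finitely bounded ternary class, some deterministic orbit finite automaton has no equivalent \Fra{} automaton (Theorem~\ref{thm:ternary}). For a finitely bounded class of arity four, the same holds after adding any finite collection of sorts (Theorem~\ref{thm:four}). So even the weakest form of the two hopes is false. Both symmetries are fungible.

\subsection{Background}
We recall the closest earlier work and the sources of the ideas we use.

\head{Register automata}
Automata with registers go back to Kaminski and Francez~\cite{KF}. The abstract Myhill--Nerode theorem holds in any symmetry~\cite{BKL}, and has been extended further by Przyby{\l}ek~\cite{Prz}. The passage from abstract deterministic automata to registers is different. The versions of it that we know of, and constructions that depend on it, use least supports; see \cite{BKL,Boj,CLP} and the recent work of Fujinami~\cite{Fuj}. Our Theorem~\ref{thm:positive} adapts the lifting of transitions in \cite[Lemma~6.7]{BKL}. What makes it applicable to binary classes is Proposition~\ref{prop:helly}.

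\head{Imaginaries}
Elements of orbit finite nominal sets are the imaginaries of model theory; see \cite{Hod,Mac} for background. Finitely homogeneous structures without weak elimination of imaginaries are well known. The equivalence relation above is one, and the semigeneric tournament is another~\cite{BSWY}. Such examples show only that some sort has to be added.

\head{Parity constructions}
Our examples use a parity around long cycles. This idea appears in the example of Cherlin and Lachlan~\cite{CL} of a structure that is not homogeneous in any finite relational language. Here we need the parity to coexist with finite homogeneity. Section~\ref{sec:circles} achieves this with double covers of the dense local order (see~\cite{Lac}). The connection between such non-split covers and imaginaries is studied by Hrushovski~\cite{Hru}. Section~\ref{sec:boxes} uses switching of graphs and hypergraphs, as in Thomas's reducts of random structures~\cite{Tho91,Tho96}, but carried out on the nerve of a family of boxes.

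\subsection{Structure of the paper}
The first part contains the definitions (Section~\ref{sec:prelim}) and the positive results (Section~\ref{sec:bounded}). The second part contains the counterexamples. Section~\ref{sec:circles} is about (R). Sections~\ref{sec:boxes} and~\ref{sec:lower} are about (L), and do not depend on Section~\ref{sec:circles}. Section~\ref{sec:open} lists what remains open.

\part{Registers and supports}

\section{Symmetries, registers and codes}\label{sec:prelim}

\head{\Fra{} symmetries}
All signatures are finite and relational. A signature is \emph{binary} if its symbols have arity at most two. A \emph{\Fra{} class} $\KK$ is a class of finite structures that is closed under isomorphisms and substructures and has amalgamation. It is \emph{bounded by} $N\geq1$ if a finite structure belongs to $\KK$ whenever all its substructures with at most $N$ elements do. Being finitely bounded is the same as being bounded by some $N$.

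We use \Fra's theorem~\cite{Hod} in the following form. A countable structure whose finite substructures lie in $\KK$ is a \emph{limit} of $\KK$ if it has the \emph{extension property}: whenever $\sB\in\KK$ contains a finite substructure $\sA$ of it, $\sB$ embeds into it by a map that fixes $\sA$. Every \Fra{} class has a limit, and every isomorphism between finite substructures of two limits extends to an isomorphism of the limits. In particular, a limit is homogeneous. Conversely, the finite structures that embed into a countable homogeneous structure form a \Fra{} class, of which it is a limit.

The carrier $\D$ of the limit and its automorphism group $G$ form the \emph{symmetry} of $\KK$. Groups act on the right. We write $G_x$ for the stabilizer of an element $x$, and $G_A$ for the pointwise stabilizer of $A\subseteq\D$. For tuples, $\bar a\equiv_A\bar b$ means that $\bar a$ and $\bar b$ lie in one $G_A$-orbit.

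\head{Nominal sets and automata}
A set $A\subseteq\D$ \emph{supports} $x$ if $G_A\leq G_x$. A $G$-set is \emph{nominal} if all its elements have finite supports, and \emph{orbit finite} if it has finitely many orbits. Each $\D^n$ is orbit finite, and hence so is a product of two orbit finite nominal sets. The symmetry \emph{admits least supports} if every element of a nominal set has a least finite support. It is \emph{fungible} if for every finite $A$, each element outside $A$ is moved by $G_A$.

A \emph{$G$-DFA} is a deterministic automaton over the alphabet $\D$ with an orbit finite nominal set of states, whose initial state, accepting set and transition function are equivariant. The state reached by a word is supported by the letters of that word. The \emph{syntactic automaton} of an equivariant language $L\subseteq\D^*$ has as states the residuals $\{v: wv\in L\}$, for $w\in\D^*$. By \cite[Thm.~5.2]{BKL}, $L$ is recognized by a $G$-DFA if and only if its set of residuals is orbit finite.

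\head{Registers}
A finite collection of sorts is the same thing as one orbit finite nominal set $Z$.

\begin{defi}
A \emph{$Z$-register set} is a nominal set isomorphic to a finite disjoint union of quotients $O/S$, where $O$ is an orbit of some $Z^m$, and $S$ is a group of permutations of the $m$ coordinates that preserves $O$. The group $S$ is called a \emph{local symmetry}.
\end{defi}

A \emph{\Fra{} automaton} \cite[Def.~11.1]{BKL} has as its states a finite disjoint union of such quotients, with $Z=\D$ and with tuples of distinct values. A transition is chosen according to the isomorphism type of the stored tuple together with the input letter, and it stores some of these values as the new tuple. When the local symmetries are trivial, this says exactly that the transition function is equivariant and stores only values that were stored before or have just been read.

Our negative results apply to every $G$-DFA whose states form a register set, whatever its transition function. They use only the following property of register sets.

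\begin{defi}
A \emph{$Z$-code} of $x$ is a tuple $(z_1,\dots,z_m)\in Z^m$ such that every $\pi\in G$ that fixes all $z_i$ fixes $x$, and every $z_i$ has a finite orbit under $G_x$.
\end{defi}

\begin{lem}\label{lem:codes}
The elements of a $Z$-register set have $Z$-codes of bounded length. If $\D\subseteq Z$ and the action of $G$ on $Z$ is a symmetry that admits least supports, then every element of a nominal set has a $Z$-code.
\end{lem}
\begin{proof}
An element of $O/S$ is a finite set of tuples, which its stabilizer permutes. Any one of these tuples is a code. For the second claim, the least support of $x$ in $Z$ is preserved setwise by $G_x$, so any enumeration of it is a code.
\end{proof}

In model-theoretic terms, $\bar z$ is a code of $x$ if $x$ is definable over $\bar z$ and $\bar z$ is algebraic over $x$. Thus the limit has very weak elimination of imaginaries exactly when there is one orbit finite $Z$ such that all elements of nominal sets have $Z$-codes.

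\section{Bounded supports}\label{sec:bounded}

An element may have many minimal supports. For the purposes of an automaton, only their size matters.

\begin{defi}
A symmetry has \emph{bounded supports} if for every orbit finite nominal set $X$ there is a number $k$ such that every finite support of every $x\in X$ contains a support of $x$ with at most $k$ elements.
\end{defi}

A symmetry that admits least supports has bounded supports, since the size of the least support is constant on each orbit.

\begin{thm}\label{thm:positive}
In a \Fra{} symmetry with bounded supports, the following conditions are equivalent for an equivariant language $L\subseteq\D^*$:
\begin{enumerate}
\item the set of residuals of $L$ is orbit finite;
\item $L$ is recognized by a $G$-DFA;
\item $L$ is recognized by a \Fra{} automaton;
\item $L$ is recognized by a \Fra{} automaton with trivial local symmetries.
\end{enumerate}
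\end{thm}
\begin{proof}
Only (2)$\Rightarrow$(4) needs an argument. Take a $G$-DFA with states $Q$, initial state $q_I$ and transition function $\delta$, and let $k$ be the bound for $Q$. Let $Y$ be the set of pairs $(q,\bar a)$, where $\bar a$ is a tuple of at most $k$ distinct data values that support $q\in Q$. This set is orbit finite. On each of its orbits the map $(q,\bar a)\mapsto\bar a$ is injective, because $\bar a$ supports $q$. So $Y$ is a finite disjoint union of orbits of tuples.

Choose a representative $((q,\bar a),d)$ of each orbit of $Y\times\D$. The entries of $\bar a$ together with $d$ support $\delta(q,d)$. Choose among them a tuple $\bar a'$ of at most $k$ distinct values that still supports $\delta(q,d)$, and send the representative to $(\delta(q,d),\bar a')$. The stabilizer of the representative fixes this pair, so the assignment extends to an equivariant function $Y\times\D\to Y$.

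Take $q_I$ with the empty tuple as the initial state, and let $(q,\bar a)$ be accepting when $q$ is. The result is a \Fra{} automaton. The projection $Y\to Q$ commutes with transitions, so both automata recognize the same language.
\end{proof}

\begin{prop}\label{prop:helly}
Let $\KK$ be a \Fra{} class over a binary signature, bounded by $N$. Let $x$ have a support $B$ with $\ell$ elements, and let $t$ be the number of orbits of $\D^{2\ell}$. Then every finite support $A$ of $x$ contains a support with at most $tN$ elements.
\end{prop}
\begin{proof}
Enumerate $B$ as $\bar b$. The tuple $\bar b\cdot\pi$ determines $x\cdot\pi$; call this tuple \emph{bad} if $x\cdot\pi\neq x$. A set $C$ supports $x$ if and only if no bad tuple $\bar c$ satisfies $\bar c\equiv_C\bar b$. The bad tuples form at most $t$ orbits of $G_B$. It therefore suffices to find, for each such orbit $O$, a set $C\subseteq A$ with $|C|\leq N$ such that no $\bar c\in O$ satisfies $\bar c\equiv_C\bar b$.

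Suppose there is no such set. For every $C\subseteq A$ with $|C|\leq N$, choose $\bar c^{\,C}\in O$ with $\bar c^{\,C}\equiv_C\bar b$. Fix any $\bar c\in O$, and put $I=\{i: c_i\notin B\}$. All tuples in $O$ agree with $\bar c$ outside $I$, and their entries indexed by $I$ lie outside $B$. Moreover $c^C_i\notin C$ for $i\in I$, as otherwise $c_i^C=b_i\in B$.

Define a structure $\sB$ on $A\cup B\cup\{y_i:i\in I\}$, where the $y_i$ are new elements, as follows:
\begin{itemize}
\item on $A\cup B$ it is induced from the limit;
\item on $B\cup\{y_i:i\in I\}$ it is a copy of $B\cup\{c_i:i\in I\}$;
\item for $a\in A\setminus B$, the relations between $a$ and $y_i$ are those between $a$ and $b_i$.
\end{itemize}
As the signature is binary, this is a complete description. For each $C$ as above, the map that fixes $B\cup C$ and sends $y_i$ to $c_i^C$ embeds the substructure $B\cup C\cup\{y_i:i\in I\}$ into the limit. Every set of at most $N$ elements of $\sB$ lies in one of these substructures. Hence $\sB\in\KK$, and $\sB$ embeds into the limit by a map that fixes $A\cup B$.

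In $\bar c$, replace the entries indexed by $I$ with the images of the $y_i$. The resulting tuple $\bar e$ is in $O$. For every $a\in A$ we have $\bar e\equiv_{\{a\}}\bar c^{\,\{a\}}\equiv_{\{a\}}\bar b$. The limit is homogeneous over a binary signature, so $\bar e\equiv_A\bar b$. This is impossible, since $\bar e$ is bad and $A$ supports $x$.
\end{proof}

On an orbit finite set one value of $\ell$ serves for all elements, so we obtain:

\begin{cor}\label{cor:binary}
The symmetry of every finitely bounded \Fra{} class over a binary signature has bounded supports. In it, the four conditions of Theorem~\ref{thm:positive} are equivalent.
\end{cor}

\begin{exa}
Corollary~\ref{cor:binary} covers the equivalence relation from the introduction, and both symmetries that \cite[Examples~9.9 and~9.10]{BKL} exhibit as not well-behaved. It also covers the symmetry of the next section, where no finite collection of sorts provides least supports.
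\end{exa}

\part{Limits of finite representation}

\section{Circles over the random bipartite graph}\label{sec:circles}

We attach a circle to each vertex of a graph, and a double cover of a torus to each edge. Every cycle of the graph then carries one bit of information, which cannot be assembled from bits carried by short cycles.

\subsection{The symmetry}
Let $E\subseteq U\times W$ be the random bipartite graph, that is, the limit of all finite bipartite graphs with named sides. The pointwise stabilizer of a finite set of vertices has only infinite orbits on the remaining vertices. Put
\[
\Lambda=\{(2i,2j)\in\Z^2 : i+j\text{ is even}\},\qquad \D=E\times(\Q^2/\Lambda).
\]
We write a data value as $a=(u,w,x,y)$. We say that it lies \emph{over} the edge $(u,w)$, with \emph{coordinate} $x$ at $u$ and $y$ at $w$. Each coordinate is well defined modulo $2$. The structure $\sC$ on $\D$ has the following binary relations between $a$ and $a'=(u',w',x',y')$:
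\begin{enumerate}
\item[(R1)] $(u,w')\in E$;
\item[(R2)] $u=u'$ and $\fl{x'-x}\equiv r \pmod 2$, for each $r\in\Z_2$;
\item[(R3)] $w=w'$ and $\fl{y'-y}\equiv r\pmod 2$, for each $r\in\Z_2$;
\item[(R4)] $(u,w)=(u',w')$ and $\fl{x'-x}+\fl{y'-y}\equiv r\pmod 4$, for each $r\in\Z_4$.
\end{enumerate}
These do not depend on the choice of representatives modulo $\Lambda$. We call $r$ the \emph{residue} of the pair $(a,a')$ in the given relation. Let $G=\Aut(\sC)$.

Call an increasing bijection $f$ of $\Q$ \emph{periodic} if $f(x+1)=f(x)+1$ for all $x$. Such a map preserves $\fl{x'-x}$. The following \emph{basic} permutations of $\D$ are therefore automorphisms:
\begin{itemize}
\item an automorphism of the graph, acting on $u$ and $w$;
\item a periodic map applied to the coordinates at one vertex;
\item for $F\subseteq E$, the \emph{flip} $\varphi_F$, which adds $(2,0)$ to all values over edges in $F$.
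\end{itemize}
As $(2,0)\equiv(0,2)$ modulo $\Lambda$, translation by $2$ at a vertex equals the flip of the set of edges incident with that vertex.

\begin{lem}\label{lem:circle}
If $\fl{x_j-x_i}\equiv\fl{x'_j-x'_i}\pmod2$ for all $1\leq i,j\leq m$, then some periodic $f$ satisfies $f(x_i)-x'_i\in2\Z$ for all $i$.
\end{lem}
\begin{proof}
After translations, $x_1=x_1'=0$. Write $x_i=n_i+\alpha_i$ with $n_i\in\Z$ and $\alpha_i\in[0,1)$, and likewise for $x_i'$. Then $n_i\equiv n_i'\pmod 2$. Also
\begin{equation}\label{eq:floor}
\fl{x_j-x_i}=\begin{cases}n_j-n_i-1&\text{if }\alpha_j<\alpha_i,\\ n_j-n_i&\text{otherwise,}\end{cases}
\end{equation}
so the $\alpha_i$ and the $\alpha_i'$ are ordered alike. Take an increasing bijection of $[0,1)\cap\Q$ that maps each $\alpha_i$ to $\alpha'_i$, and extend it periodically.
\end{proof}

\begin{lem}\label{lem:basic}
Let $p$ be a map from a finite subset of $\D$ to $\D$ that preserves and reflects \textup{(R1)--(R3)}. There are a product $\pi$ of basic automorphisms and bits $\epsilon_a$ such that $p(a)=a\cdot\pi+(2\epsilon_a,0)$ for all $a$ in the domain. If $p$ also preserves \textup{(R4)}, then all $\epsilon_a$ can be taken to be $0$.
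\end{lem}
\begin{proof}
The map $p$ induces a partial isomorphism of the graph. After applying an automorphism of the graph, we may assume that $a$ and $p(a)$ always lie over the same edge. By Lemma~\ref{lem:circle}, applied at each vertex involved, we may assume that their coordinates agree modulo $2$. This proves the first claim.

If $a$ and $a'$ lie over one edge, the (R4)-residues of $(a,a')$ and $(p(a),p(a'))$ now differ by $2(\epsilon_{a'}-\epsilon_a)$. So if $p$ preserves (R4), then $\epsilon_a$ depends only on the edge, and one flip finishes the proof.
\end{proof}

\begin{prop}\label{prop:circles}
The structure $\sC$ is homogeneous, and the class of finite structures that embed into it is bounded by $4$.
\end{prop}
\begin{proof}
Homogeneity follows from Lemma~\ref{lem:basic}. Let $\sA$ be a finite structure whose substructures with at most four elements embed into $\sC$. We build an embedding $j$ of $\sA$ in three steps.

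\emph{Edges.} The union of the relations (R2) is an equivalence on $\sA$, and so is the union of the relations (R3). Whether (R1) holds of $(a,a')$ depends only on the (R2)-class of $a$ and the (R3)-class of $a'$, and it holds of $(a,a)$. Each of these statements involves at most four elements. The classes thus form a finite bipartite graph, which we embed into $(U,W,E)$. This assigns an edge to each element, so that (R1) is respected.

\emph{Coordinates.} Fix an (R2)-class and an element $a_0$ of it. For $a$ in the class, let $n_a\in\{0,1\}$ be the residue of $(a_0,a)$. Put $a\prec a'$ if the residue of $(a',a)$ differs from $n_a-n_{a'}$ modulo $2$. By~\eqref{eq:floor}, under any embedding of a substructure that contains $a_0$, the relation $\prec$ compares the fractional parts of the differences $x_a-x_{a_0}$. So $\prec$ is a strict weak order on any three elements, hence on the whole class, and $a_0$ is minimal. Choose rationals $\alpha_a\in[0,1)$ ordered according to $\prec$, with $\alpha_{a_0}=0$, and put $x_a=n_a+\alpha_a$. By~\eqref{eq:floor}, all (R2)-residues are correct. Choose the coordinates $y_a$ in the same way from (R3).

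\emph{Sheets.} For each edge in use, fix an element $a_0$ over it. For $a$ over the same edge, the (R4)-residue of $(a_0,a)$ given by our coordinates has the correct parity, as this parity is the sum of the other two residues. Make it correct by adding $2$ to $x_a$ if necessary. This defines $j$.

It remains to consider two elements $a,a'$ over the edge of $a_0$. Take an embedding $j'$ of $\{a_0,a,a'\}$. By Lemma~\ref{lem:basic} we may assume that $j$ differs from $j'$ by $(2\epsilon_b,0)$ at each $b\in\{a_0,a,a'\}$. Both maps give the correct (R4)-residues for $(a_0,a)$ and $(a_0,a')$, so the three bits are equal. Hence on this set $j$ is $j'$ followed by a flip, and is an embedding.
\end{proof}

\subsection{Holonomy}
Let $n\geq2$. A \emph{ring} is a tuple $(a_1,a_1',\dots,a_n,a_n')$ of the form
\[
a_i=(u_i,w_i,x_i,y_i),\qquad a_i'=(u_{i+1},w_i,x'_i,y'_i),
\]
where $u_1,w_1,\dots,u_n,w_n$ is an induced cycle of the graph and indices are taken modulo $n$. Its \emph{holonomy} is
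\[
\sum_{i=1}^n\bigl(\fl{y'_i-y_i}+\fl{x_{i+1}-x'_i}\bigr)\bmod 4 .
\]
Changing the representative of one entry by $(2p,2q)\in\Lambda$ changes the sum by $\pm2(p-q)$, so the holonomy is well defined. Graph automorphisms and periodic maps preserve it. The flip $\varphi_F$ adds twice the number of edges of the cycle that lie in $F$.

Call two rings equivalent if they lie over the same sequence of edges and have the same holonomy. Basic automorphisms preserve this equivalence. By Lemma~\ref{lem:basic}, so does all of $G$. The equivalence classes form an orbit finite nominal set $X_n$. Fix $t\in X_n$, and let $C$ be its cycle.

\begin{lem}\label{lem:flips}
Suppose that $z$ has a support with fewer than $2n$ elements, and a finite orbit under $G_t$. Then every flip fixes $z$.
\end{lem}
\begin{proof}
Let $H$ be the set of those $F\subseteq E$ for which $\varphi_F$ fixes $z$. It is a group under symmetric difference. Let $H^\perp$ consist of the finite sets $Y\subseteq E$ that meet every member of $H$ in an even number of edges. Let $E_0$ be the set of edges under the given support, so that $|E_0|<2n$. Every set disjoint from $E_0$ belongs to $H$. Hence all members of $H^\perp$ are contained in $E_0$. By linear algebra over $\Z_2$ on the subsets of $E_0$, it suffices to show that $H^\perp=\{\emptyset\}$.

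The translations at a vertex $v$ form a divisible subgroup of $G_t$. A divisible group acts trivially on a finite set, so they fix $z$. Translation by $2$ is the flip of the edges incident with $v$. Therefore every $Y\in H^\perp$ has even degree at every vertex.

Conjugating a flip by a graph automorphism gives a flip. So the finite set $\bigcup H^\perp$ depends on $z$ equivariantly with respect to graph automorphisms. Those that fix $C$ pointwise belong to $G_t$, and thus give $z$ only finitely many images. It follows that each endpoint of an edge in $\bigcup H^\perp$ has a finite orbit under these automorphisms, and so is a vertex of $C$. Since $C$ is induced, every $Y\in H^\perp$ consists of edges of $C$. It has even degrees and fewer than $2n$ edges, so it is empty.
\end{proof}

\begin{thm}\label{thm:circles}
The structure $\sC$ is the limit of a finitely bounded \Fra{} class over a binary signature. For every orbit finite nominal set $Z$ in its symmetry:
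\begin{enumerate}
\item some element of an orbit finite nominal set has no $Z$-code;
\item the states of some orbit finite syntactic automaton do not form a $Z$-register set.
\end{enumerate}
In particular, $\sC$ does not have very weak elimination of imaginaries, and no extension of it by finitely many imaginary sorts admits least supports.
\end{thm}
\begin{proof}
The first sentence is Proposition~\ref{prop:circles}. Choose $n$ so that all elements of $Z$ have supports with fewer than $2n$ elements, and take $t\in X_n$. By Lemma~\ref{lem:flips}, every flip would fix every entry of a $Z$-code of $t$, and hence would fix $t$. But the flip of one edge of $C$ moves $t$. This proves (1).

For (2), take the language of words $\bar a\bar b$, where $\bar a$ and $\bar b$ are equivalent rings of length $2n$. All its words have the same length, so its set of residuals is orbit finite. The residual of a ring is its equivalence class. Thus $t$ is a state of the syntactic automaton. Now (2) and the final claim follow from (1) and Lemma~\ref{lem:codes}.
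\end{proof}

\section{Signed boxes}\label{sec:boxes}

In Section~\ref{sec:circles} an automaton can remember $t$ by storing a ring. To prevent this, we now make a bit depend on the whole input. Throughout, chains are finite, chains and cochains have coefficients in $\Z_2$, and $\partial$ and $\delta$ denote boundary and coboundary. Fix $d\geq1$.

\subsection{The symmetry}
A \emph{box configuration} is a set $A$ together with, for each of $d$ axes, a linear order on formal endpoints $l(a),r(a)$, for $a\in A$, such that $l(a)<r(a)$. It is described by finitely many binary relations. A finite configuration can be realized by open axis-parallel boxes in $\R^d$, with all endpoints on each axis distinct. The \emph{nerve} $\NN(A)$ is the simplicial complex whose simplices are the nonempty finite sets of pairwise overlapping boxes.

\begin{lem}\label{lem:nerve}
For a finite configuration $A$, the homology and cohomology of $\NN(A)$ vanish in all degrees $j\geq d$.
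\end{lem}
\begin{proof}
Pairwise overlapping boxes have a common point, and their intersection is convex. By the nerve theorem \cite[Cor.~4G.3]{Hat}, $\NN(A)$ is homotopy equivalent to the union of the boxes. Each component of the union is a noncompact $d$-manifold, and so has no homology in degrees $j\geq d$ \cite[Prop.~3.29]{Hat}. Over a field, cohomology is dual to homology.
\end{proof}

\begin{defi}
The class $\BB_d^+$ consists of finite box configurations with an arbitrary $d$-cochain on the nerve, called a \emph{signing}. The class $\BB_d$ consists of finite box configurations with a $(d+1)$-cocycle on the nerve.
\end{defi}

A $j$-cochain is a symmetric relation of arity $j+1$. So $\BB_d$ has a signature of arity $d+2$. It is bounded by $d+3$, the number of vertices in one cocycle condition.

The class $\BB_d^+$ has amalgamation without identifying any elements: amalgamate the linear orders, and sign the new simplices arbitrarily. Let $\sM^+$ be its limit, with carrier $\D$ and signing $\Gamma$. Amalgamation without identifications has the following standard consequence.
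\begin{itemize}
\item[$(\ast)$] If $A,B,B'\subseteq\D$ are finite, then some automorphism of $\sM^+$ fixes $A$ pointwise and maps $B\setminus A$ to a set disjoint from $B'$.
\end{itemize}
In particular, every element outside $A$ has an infinite orbit under the automorphisms that fix $A$ pointwise.

Let $\sM$ be the configuration $\D$ with the cocycle $\delta\Gamma$ in place of $\Gamma$. From now on $G=\Aut(\sM)$. This group contains $\Aut(\sM^+)$, so the symmetry $(\D,G)$ is fungible.

\begin{prop}
The class $\BB_d$ is a \Fra{} class, and $\sM$ is its limit.
\end{prop}
\begin{proof}
It suffices to check the extension property. Let $A\subseteq\D$ be finite, and let $B\supseteq A$ be a configuration with a cocycle $\omega$ that extends $\delta\Gamma|_A$. By Lemma~\ref{lem:nerve}, $\omega=\delta\Gamma'$ for some signing $\Gamma'$ of $B$. On $A$, the sum $\Gamma+\Gamma'$ is a $d$-cocycle, so by the same lemma it equals $\delta\lambda$ for some $\lambda$. Extend $\lambda$ to $B$ by zero. Then $\Gamma'+\delta\lambda$ extends $\Gamma|_A$ and has coboundary $\omega$. Now use the extension property of $\sM^+$.
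\end{proof}

\subsection{Languages of cycles}
The group $G$ does not preserve $\Gamma$, but it does preserve the value $\Gamma(y)$ on every $d$-cycle $y$ of $\NN(\D)$. Indeed, $y=\partial y'$ for some $y'$ by Lemma~\ref{lem:nerve}, and $\Gamma(y)=\delta\Gamma(y')$.

A word \emph{lists} the $d$-simplices $\sigma_1,\dots,\sigma_r$ if it consists of $r$ blocks of $d+1$ letters, and the $i$-th block enumerates $\sigma_i$.

\begin{defi}
The language $L_{d,n}\subseteq\D^*$ consists of the words that list $d$-simplices $\sigma_1,\dots,\sigma_r$ such that:
\begin{itemize}
\item for each $i$, the chain $\partial(\sigma_1+\dots+\sigma_i)$ has at most $n$ simplices;
\item the chain $y=\sigma_1+\dots+\sigma_r$ satisfies $\partial y=0$ and $\Gamma(y)=0$.
\end{itemize}
\end{defi}

\begin{lem}\label{lem:dfa}
The language $L_{d,n}$ is recognized by a $G$-DFA.
\end{lem}
\begin{proof}
The language is equivariant by the remark above. A word with a nonempty residual consists of a list of simplices, with sum $y$, followed by an incomplete block $v$. Its residual is determined by $\partial y$, $v$ and the bit $\Gamma(y)$. The pair $(\partial y,v)$ depends equivariantly on the word and ranges over an orbit finite set. So, up to the action of $G$, finitely many pairs occur, and each accounts for at most two residuals.
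\end{proof}

\subsection{Changing the signing}
This subsection is needed only for Theorem~\ref{thm:four}. For a $(d-1)$-cochain $\mu$ on $\NN(\D)$ that is nonzero on finitely many simplices, let $\sM^\mu$ be the configuration $\D$ with the signing $\Gamma+\delta\mu$. We call such a cochain \emph{finite}. Since $\delta\delta=0$, every isomorphism between two structures of the form $\sM^\mu$ belongs to $G$.

\begin{lem}\label{lem:generic}
For finite $\mu$, the structure $\sM^\mu$ is a limit of $\BB_d^+$.
\end{lem}
\begin{proof}
Let $B\in\BB_d^+$ extend a finite substructure $A$ of $\sM^\mu$. By amalgamation, we may assume that $A$ contains all simplices on which $\mu$ is nonzero. Adding $\delta\mu$ to the signing of $B$ gives an extension of $A$ as a substructure of $\sM^+$. An embedding of it into $\sM^+$ that fixes $A$ is also an embedding of $B$ into $\sM^\mu$.
\end{proof}

\begin{lem}\label{lem:least}
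The symmetry of $\BB_d^+$ admits least supports.
\end{lem}
\begin{proof}
In this proof, supports, orbits and $\equiv$ refer to $G^+=\Aut(\sM^+)$. Let $B$ be a minimal finite support of $x$. Suppose that another finite support $B'$ omits some $c\in B$. Put $E=B\setminus\{c\}$ and $F=E\cup B'$. Let $O$ be the orbit of $c$ under $G^+_E$. Since $B$ supports $x$, the formula $f(c\cdot\pi)=x\cdot\pi$, for $\pi\in G_E^+$, defines a $G_E^+$-equivariant function on $O$. We show that $f$ is constant. Then $E$ supports $x$, contrary to the minimality of $B$.

Call distinct $c_1,c_2\in O$ \emph{close} if, on every axis, their left endpoints are adjacent and their right endpoints are adjacent in the order on the endpoints of $E\cup\{c_1,c_2\}$. We claim that $f(c_1)=f(c_2)$ in this case. By equivariance we may assume that $c_1=c$. Extend $F\cup\{c\}$ by a new box $c'$. Place each endpoint of $c'$ immediately next to the corresponding endpoint of $c$, on the same side as that of $c_2$. Sign each simplex that contains $c'$ but not $c$ like the corresponding simplex with $c$. Sign each simplex in $E\cup\{c,c'\}$ that contains both $c$ and $c'$ like the corresponding simplex in $E\cup\{c,c_2\}$. Sign the others arbitrarily, and realize $c'$ in $\sM^+$. Then $c'\equiv_F c$, and $F$ supports $x$, so $f(c')=f(c)$. Also $(c,c')\equiv_E(c,c_2)$, so $f(c_2)=f(c)$.

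Finally, any two elements $c_1,c_2\in O$ are joined by a chain of close pairs. Realize $E\cup\{c_1,c_2\}$ in $\R^d$ and move the box $c_1$ linearly to $c_2$. The two boxes are ordered alike with respect to $E$. So the moving endpoints keep some positive distance from each other and from the endpoints of $E$. Sample the motion in steps much smaller than this distance, and perturb the intermediate boxes to make all endpoints distinct. Sign each intermediate box over $E$ like $c_1$, and sign the remaining new simplices arbitrarily. The extension property gives the required chain in $O$.
\end{proof}

The next lemma plays the role of Lemma~\ref{lem:flips}.

\begin{lem}\label{lem:fix}
Let $d=2$ and let $A,B\subseteq\D$ be finite. Suppose that $z$ is supported by $B$ and has a finite orbit under $G_A$. Let $\lambda$ be a finite $1$-cochain whose restriction to $\NN(A\cap B)$ is a coboundary. Then every isomorphism $\pi\colon\sM^+\to\sM^\lambda$ that fixes $A\cap B$ pointwise fixes $z$.
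\end{lem}
\begin{proof}
We first observe that
\begin{equation}\label{eq:fix}
\text{for finite $\mu$, every automorphism of $\sM^\mu$ that fixes $A\cap B$ pointwise fixes $z$.}
\end{equation}
Indeed, by Lemmas~\ref{lem:generic} and~\ref{lem:least}, $z$ has a least support $B_0$ with respect to $\Aut(\sM^\mu)\leq G$, and $B_0\subseteq B$. The automorphisms of $\sM^\mu$ that fix $A$ pointwise give $z$ finitely many images. They therefore give each element of $B_0$ finitely many images. By $(\ast)$, applied to $\sM^\mu$, we get $B_0\subseteq A$.

Add a coboundary to $\lambda$ to obtain a cochain $\lambda'$ that vanishes on $\NN(A\cap B)$. It satisfies $\delta\lambda'=\delta\lambda$. By $(\ast)$, choose $\rho\in\Aut(\sM^+)$ that fixes $A\cap B$ pointwise, with
\[
(B\cdot\rho)\cap(B\cdot\pi)=A\cap B.
\]
By~\eqref{eq:fix} with $\mu=0$, we have $z\cdot\rho=z$.

Now let $\mu$ equal $\lambda'$ on the edges inside $B\cdot\pi$, and zero elsewhere. It vanishes on the edges inside $B\cdot\rho$. For every triangle $\sigma$ of $\NN(B)$,
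\[
(\Gamma+\delta\mu)(\sigma\cdot\rho)=\Gamma(\sigma\cdot\rho)=\Gamma(\sigma)=(\Gamma+\delta\lambda)(\sigma\cdot\pi)=(\Gamma+\delta\mu)(\sigma\cdot\pi).
\]
So the map $b\cdot\rho\mapsto b\cdot\pi$, for $b\in B$, is a partial isomorphism of $\sM^\mu$ that fixes $A\cap B$. Extend it to an automorphism $\theta$ of $\sM^\mu$. By~\eqref{eq:fix}, $z\cdot\theta=z$. As $\rho\theta$ agrees with $\pi$ on the support $B$, we conclude that $z\cdot\pi=z\cdot\rho\theta=z$.
\end{proof}

\section{Languages beyond registers}\label{sec:lower}

Both proofs below find an automorphism that changes the sign of a long chain, while fixing its boundary and everything that the automaton has stored.

\subsection{Intervals}
For $d=1$ the boxes are intervals, and $\delta\Gamma$ records the parity of each triangle of overlapping intervals.

\begin{thm}\label{thm:ternary}
The class $\BB_1$ is a finitely bounded \Fra{} class over a ternary signature. In its symmetry, $L_{1,2}$ is recognized by a $G$-DFA, but not by any $G$-DFA whose states form a $\D$-register set. In particular, it is not recognized by a \Fra{} automaton.
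\end{thm}
\begin{proof}
In view of Section~\ref{sec:boxes}, only the negative claim remains. Suppose that such an automaton exists. By Lemma~\ref{lem:codes}, its states have $\D$-codes of length at most some $m$. Choose a set $A=\{a_0,\dots,a_{m+2}\}$ of intervals in which exactly the consecutive ones overlap. Let $q$ be the state reached by
\[
w=(a_0a_1)(a_1a_2)\cdots(a_{m+1}a_{m+2}).
\]
Since $G_A\leq G_q$, the entries of a code of $q$ have finite orbits under $G_A$. By $(\ast)$ they lie in $A$. Some $a_i$ with $1\leq i\leq m+1$ is not among them.

By the extension property of $\sM^+$, there is an interval $a_i'$ that relates to $A\setminus\{a_i\}$ exactly as $a_i$ does, except that its edge to $a_{i-1}$ has the opposite sign. The nerve of $A$ has no triangles. So the map that replaces $a_i$ with $a_i'$ is a partial isomorphism of $\sM$, and it extends to some $\pi\in G$. This $\pi$ fixes the code of $q$. Hence $w$ and $w\cdot\pi$ reach the same state.

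Take an interval $c\notin A$ that overlaps both $a_0$ and $a_{m+2}$, and put $v=(a_{m+2}c)(c\,a_0)$. The words $wv$ and $(w\cdot\pi)v$ list closed walks of opposite signs. Exactly one of them belongs to $L_{1,2}$, which is a contradiction.
\end{proof}

By Theorem~\ref{thm:positive}, this symmetry does not have bounded supports. So Proposition~\ref{prop:helly} also fails in arity three.

\subsection{Rectangles}
In the proof above, the missing information is a bit attached to the two ends of the path, and it could be kept in a register of a new sort. For $d=2$ we replace the path by a long cylinder, whose ends are cycles too long for any given sort.

\begin{thm}\label{thm:four}
The class $\BB_2$ is a finitely bounded \Fra{} class over a signature of arity four. For every orbit finite nominal set $Z$ in its symmetry there is an $n$ such that $L_{2,n}$ is recognized by a $G$-DFA, but not by any $G$-DFA whose states form a $Z$-register set.
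\end{thm}
\begin{proof}
Let every element of $Z$ have a support with at most $k$ elements. Put $R=2k+6$ and $n=64R$. Suppose that $L_{2,n}$ is recognized by a $G$-DFA whose states have $Z$-codes of length at most $m$. Put $J=6(mk+1)$.

\emph{The boxes.} Let $p_i$, for $i\in\Z_{8R}$, be the points of $\Z^2$ of maximum norm $R$, in cyclic order. Put $s=1+1/R$, and consider the boxes
\[
a_{i,j}=s^j\bigl(p_i+(-2,2)^2\bigr),\qquad 0\leq j\leq J.
\]
We call $j$ the \emph{layer} of $a_{i,j}$, and the direction of $p_i$ from the origin its \emph{direction}. The boxes have three properties.
\begin{enumerate}
\item[(a)] The boxes $a_{i,j}$, $a_{i+1,j}$, $a_{i,j+1}$ and $a_{i+1,j+1}$ all contain the point $s^jp_i$.
\item[(b)] Boxes whose layers differ by at least $6$ are disjoint. Indeed, points in layer $j$ have maximum norm strictly between $s^j(R-2)$ and $s^j(R+2)$, and $s^6(R-2)\geq(1+6/R)(R-2)\geq R+2$.
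\item[(c)] The directions of overlapping boxes differ by an angle less than $10/R$. Indeed, each point of a box deviates from the direction of that box by at most $\arcsin(2\sqrt2/R)<5/R$.
\end{enumerate}
Shrink the boxes slightly so that all endpoints are distinct and (a) still holds. Sign the configuration arbitrarily, and realize it as a set $A\subseteq\D$.

Fix a ray from the origin that avoids all $p_i$. Define a $1$-cochain $\kappa$ on $\NN(A)$ by giving an edge the value $1$ when the shorter arc between the directions of its two boxes crosses the ray. By (c), a closed walk with at most $R/2$ edges sweeps a total angle less than $2\pi$, so $\kappa$ vanishes on it. Consequently $\kappa$ is a cocycle, and its restriction to any set of at most $k$ boxes is a coboundary. On the other hand, $\kappa(C_j)=1$ for each of the cycles $C_j=\sum_i\{a_{i,j},a_{i+1,j}\}$.

\emph{The word.} By (a), we have a $2$-chain
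\[
y=\sum_{0\leq j<J}\ \sum_{i}\Bigl(\{a_{i,j},a_{i+1,j},a_{i+1,j+1}\}+\{a_{i,j},a_{i,j+1},a_{i+1,j+1}\}\Bigr),
\]
and $\partial y=C_0+C_J$. Let $w$ list its triangles in order of increasing $j$. The boundary of each partial sum is some $C_0+C_j$ plus the boundary of at most $16R$ triangles. So it has at most $n$ edges.

Let $q$ be the state reached by $w$. Take a $Z$-code $(z_1,\dots,z_{m'})$ of $q$ with $m'\leq m$, and supports $B_h$ of $z_h$ with $|B_h|\leq k$. Since $G_A\leq G_q$, each $z_h$ has a finite orbit under $G_A$.

\emph{The automorphism.} Let $A_0\subseteq A$ consist of layers $0$ and $J$ together with all the sets $A\cap B_h$. It meets at most $mk+2$ layers, so two successive ones among them differ by at least $6$. By (b), this gap divides $A_0$ into an inner part, which contains layer $0$, and an outer part, which contains layer $J$, with no edges between them.

Let $\lambda$ equal $\kappa$ on the edges inside the outer part, and zero on all other edges of $\NN(\D)$. Then
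\begin{itemize}
\item $\delta\lambda$ vanishes on $\NN(A_0)$;
\item the restriction of $\lambda$ to each $\NN(A\cap B_h)$ is a coboundary;
\item $\lambda(C_0+C_J)=1$.
\end{itemize}
By the first property and Lemma~\ref{lem:generic}, the identity on $A_0$ extends to an isomorphism $\pi\colon\sM^+\to\sM^\lambda$, which belongs to $G$. By the second property and Lemma~\ref{lem:fix}, $\pi$ fixes every $z_h$, and therefore fixes $q$. So $w$ and $w\cdot\pi$ reach the same state. Finally, $\partial(y\cdot\pi)=C_0+C_J$, so the third property gives
\[
\Gamma(y)=(\Gamma+\delta\lambda)(y\cdot\pi)=\Gamma(y\cdot\pi)+\lambda(C_0+C_J)=\Gamma(y\cdot\pi)+1 .
\]

\emph{The continuation.} Take a box $c\notin A$ that overlaps all boxes in $A$. Let $y'$ be the cone with apex $c$ over $C_0+C_J$, and let $v$ list its $16R$ triangles. While $v$ is read after $w$ or after $w\cdot\pi$, the current boundary is that of the unread part of $y'$, so it has at most $48R\leq n$ edges. The cycles $y+y'$ and $y\cdot\pi+y'$ have opposite signs. Hence exactly one of $wv$ and $(w\cdot\pi)v$ belongs to $L_{2,n}$, which is a contradiction.
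\end{proof}

\section{Perspectives}\label{sec:open}

For finitely bounded classes, two is the largest arity in which (L) always holds. In general, neither (L) nor (R) can be saved by adding finitely many sorts. We leave three questions open.
\begin{itemize}
\item Is finite boundedness needed in Corollary~\ref{cor:binary}? Our proof uses it to assemble one bad tuple from its small parts.
\item Can arity four be lowered to three in Theorem~\ref{thm:four}? For finitely bounded classes it cannot be lowered to two, by Corollary~\ref{cor:binary}.
\item Does every \Fra{} limit over a finite signature have \emph{geometric} elimination of imaginaries after adding finitely many sorts? Here a code need only determine an element up to finitely many possibilities. Theorem~\ref{thm:circles} does not decide this, since the vertices of a cycle determine the corresponding element of $X_n$ up to four possibilities.
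\end{itemize}

\end{document}
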